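\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}

\title{Integration and dynamics of shockpeakons\\ in the Geng--Xue equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the ODEs for non-overlapping shockpeakon solutions of the Geng--Xue equation, for any number of shockpeakons, any distribution of them between the two components, and arbitrary real amplitudes and shock strengths. Solution formulas were previously available for positive peakons without shocks, and for one shockpeakon in each component. Two thirds of the variables satisfy a closed system, which has a Lax representation and is solved by factorizing a product of two matrix exponentials. Each shock position then requires one quadrature, and an example with $2+2$ sites shows that this quadrature need not be elementary. The formulas determine the lifespan of every solution. They also show that a simple peakon--antipeakon collision always creates a compressive shock. Finally, for shocks placed on a $K+K$ interlacing pure peakon solution, we find the exact thresholds for global existence. Subcritical shocks fade exponentially, critical shocks persist with a relative strength fixed by two eigenvalues, and a supercritical shock forces a collision in finite time.
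\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns discontinuous solutions of the \textbf{Geng--Xue equation}~\cite{GX},
\begin{equation}\label{GX}
\begin{gathered}
m_t+(m_xu+3mu_x)v=0,\qquad n_t+(n_xv+3nv_x)u=0,\\
m=u-u_{xx},\qquad n=v-v_{xx},
\end{gathered}
\end{equation}
an integrable system which contains the Novikov equation ($v=u$) and the Degasperis--Procesi equation ($v=1$).

\subsection{Shockpeakon solutions}

Take $N$ sites $x_1<\dots<x_N$, and divide $\{1,\dots,N\}$ in any way into two nonempty sets $I$ and $J$. A \emph{non-overlapping shockpeakon configuration} is a pair
\begin{equation}\label{ansatz}
\begin{aligned}
u&=\sum_{k\in I}\bigl(m_k-s_k\sgn(x-x_k)\bigr)e^{-|x-x_k|},\\
v&=\sum_{k\in J}\bigl(m_k-s_k\sgn(x-x_k)\bigr)e^{-|x-x_k|},
\end{aligned}
\end{equation}
with real $(m_k,s_k)\ne(0,0)$. Site $k$ carries an ordinary peakon if $s_k=0$. Lundmark and Szmigielski \cite[Theorem~2.1]{LS} proved that \eqref{ansatz} is a distributional solution of~\eqref{GX} exactly when
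\begin{equation}\label{ode}
\begin{aligned}
\dot x_k&=uv,\\
\dot m_k&=m_k(uv_x-2u_xv)+s_k(uv+u_xv_x),\\
\dot s_k&=s_k(2uv_x-u_xv)
\end{aligned}
\end{equation}
for $k\in I$, and the same equations with $u$ and $v$ exchanged hold for $k\in J$. Here $u,u_x,v,v_x$ stand for the means of the one-sided limits at~$x_k$. (For $k\in J$, our $m_k,s_k$ are called $n_k,r_k$ in~\cite{LS}.) By a \emph{solution} we always mean a solution of \eqref{ode} with $x_1<\dots<x_N$.

\subsection{Results}

The main result of \cite{LS} is the explicit solution of \eqref{ode}, with its asymptotics, for positive interlacing peakons without shocks. With shocks, that paper integrates the case $N=2$. It leaves open the solution for larger $N$ and its relation to Lax integrability, and it treats shock formation in one example. We prove the following.
\begin{enumerate}
\item The system \eqref{ode} is integrable by quadratures for all $N$, all $I,J$ and all real initial data (Theorems~\ref{thm:core} and~\ref{thm:general}). The formulas are written directly in terms of the initial data. Without shocks they are elementary, and they cover all peakon--antipeakon solutions, with no assumption on the spectrum.
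\item The quadratures cannot be eliminated (Theorem~\ref{thm:elliptic}).
\item A peakon--antipeakon solution exists until one of finitely many explicit determinants vanishes. At a simple zero of one determinant, a shockpeakon is formed and the solution can be continued (Theorem~\ref{thm:formation}).
\item For shocks placed on a $K+K$ interlacing pure peakon solution, we give a necessary and sufficient condition for existence for all $t\ge0$, and the asymptotics of all such global solutions (Theorem~\ref{thm:threshold}).
\end{enumerate}

\subsection{Earlier work}

Peakons go back to Camassa and Holm~\cite{CH}. Inverse spectral methods give explicit multipeakons for their equation~\cite{BSS}, for the Degasperis--Procesi equation~\cite{LSDP} and for Novikov's equation~\cite{HLS}; see~\cite{survey} for a survey. Shockpeakons were introduced by Lundmark~\cite{L} for the Degasperis--Procesi equation, and their creation at peakon--antipeakon collisions in that equation was analysed further by Szmigielski and Zhou~\cite{SZ}.

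For \eqref{GX}, the interlacing solution in \cite{LS} rests on the inverse problem solved in~\cite{LSinv}. The most general solution formulas known to us are those of Shuaib and Lundmark~\cite{SL}. They allow any non-overlapping arrangement, but require $m_k>0$ and $s_k=0$. Recent results on blow-up and global existence of strong solutions~\cite{LY} concern Sobolev classes which contain neither peakons nor shocks.

Several ingredients below have precedents. The variables $(m_k\pm s_k)e^{\mp x_k}$ occur in the $1+1$ computation of \cite[Section~6]{LS}. Replacing a shockpeakon by a peakon with the same tails is analogous to the effective position and amplitude of a group of peakons in~\cite{SL}. Triangular factorization is the classical method for Toda lattices~\cite{Symes,UT}, whose connection with peakons is well known~\cite{RB,CHL}.

\subsection{Outline of the article}

Section~\ref{sec:variables} splits \eqref{ode} into a closed system and $N$ Riccati equations, which are solved in Sections \ref{sec:core} and~\ref{sec:general}. Section~\ref{sec:example} contains the non-elementary example, Section~\ref{sec:formation} treats shock formation, and Section~\ref{sec:threshold} treats large times. Two algebraic verifications are placed in the appendix.

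\section{Preliminaries: A change of variables}\label{sec:variables}

Put $\varepsilon_k=1$ for $k\in I$ and $\varepsilon_k=-1$ for $k\in J$, and write $i\sim k$ if $\varepsilon_i=\varepsilon_k$. We use the coordinates
\begin{equation}\label{aby}
a_k=(m_k+s_k)e^{-x_k},\qquad b_k=(m_k-s_k)e^{x_k},\qquad y_k=e^{2x_k},
\end{equation}
from which the old ones are recovered by
\begin{equation}\label{inverse}
x_k=\tfrac12\ln y_k,\qquad m_k=\frac{a_ky_k+b_k}{2\sqrt{y_k}},\qquad s_k=\frac{a_ky_k-b_k}{2\sqrt{y_k}}.
\end{equation}
The $k$th term in \eqref{ansatz} equals $a_ke^x$ to the left of $x_k$ and $b_ke^{-x}$ to the right.

For $0\le k\le N$, let \emph{gap $k$} be the interval $x_k<x<x_{k+1}$, where $x_0=-\infty$ and $x_{N+1}=\infty$. With $y=e^{2x}$ we have in this gap
\[
e^xu=U_k(y)=A_ky+B_k,\qquad e^xv=V_k(y)=C_ky+D_k,
\]
where
\[
A_k=\sum_{i\in I,\,i>k}a_i,\quad B_k=\sum_{i\in I,\,i\le k}b_i,\quad
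C_k=\sum_{j\in J,\,j>k}a_j,\quad D_k=\sum_{j\in J,\,j\le k}b_j .
\]
The Wronskian $u_xv-uv_x$ is constant in the gap, with the value
\[
W_k=2(A_kD_k-B_kC_k),\qquad W_0=W_N=0 .
\]

To each site we attach three affine functions of~$y$:
\[
g_k(y)=a_ky-b_k,\qquad
(p_k,q_k)=\begin{cases}\bigl(\tfrac12(U_{k-1}+U_k),\,V_k\bigr),&k\in I,\\[2pt]
\bigl(\tfrac12(V_{k-1}+V_k),\,U_k\bigr),&k\in J.\end{cases}
\]
For $k\in I$ we have $U_{k-1}-U_k=g_k$ and $V_{k-1}=V_k$, and conversely for $k\in J$. With a prime denoting $\partial/\partial y$, the following quantities are independent of~$y$:
\begin{equation}\label{hw}
\begin{aligned}
h_k&=2(g_k'q_k-g_kq_k')=2\bigl(a_kq_k(0)+b_kq_k'\bigr)=\varepsilon_k(W_{k-1}-W_k),\\
w_k&=2(p_k'q_k-p_kq_k')=\tfrac12\varepsilon_k(W_{k-1}+W_k).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:split}
The system \eqref{ode} is equivalent to
\begin{gather}
\dot a_k=-w_ka_k-h_kp_k',\qquad \dot b_k=-w_kb_k+h_kp_k(0),\label{core}\\
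\dot y_k=2p_k(y_k)\,q_k(y_k).\label{riccati}
\end{gather}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:split}.
\end{proof}

The positions do not occur in \eqref{core}. It is a polynomial system for $(a,b)\in\mathbf R^{2N}$, which we call the \emph{core system}. It is the same with and without shocks.

We record two consequences. First, by \eqref{hw}, each pair $(a_k,b_k)$ satisfies a linear homogeneous system with coefficients built from $p_k$ and~$q_k$, so it never vanishes. Second, \eqref{core} says that $\partial_tg_k=-w_kg_k-h_kp_k$ at fixed~$y$. Together with \eqref{hw} and \eqref{riccati}, this gives
\begin{equation}\label{jump}
\frac{d}{dt}g_k(y_k)=\bigl(2q_k'\,p_k(y_k)-w_k\bigr)\,g_k(y_k).
\end{equation}
Since $g_k(y_k)=2s_ke^{x_k}$, each $s_k$ keeps its sign or vanishes identically.

\section{Lax equations and the solution of the core system}\label{sec:core}

Define $N\times N$ matrices $T$ and $H$ by
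\[
T_{ij}=T_{ji}=2b_ia_j,\qquad H_{ji}=1\qquad\text{if $i<j$ and $i\not\sim j$},
\]
with all other entries zero, and let
\[
X=TH,\qquad Y=TH\tr .
\]
Note that $h_k=\sum_jT_{kj}$. Define a lower triangular matrix $L$ and an upper triangular matrix $M$, with nonzero entries only for $i\sim k$, by
\[
L_{ki}=\begin{cases}h_k,&i<k,\\-\varepsilon_kW_k,&i=k,\end{cases}
\qquad
M_{ki}=\begin{cases}h_k,&i>k,\\ \varepsilon_kW_{k-1},&i=k.\end{cases}
\]
By \eqref{hw}, $w_k=\varepsilon_kW_{k-1}-h_k/2=\varepsilon_kW_k+h_k/2$. Hence the core system reads
\begin{equation}\label{coreLM}
\dot a=-Ma,\qquad \dot b=Lb .
\end{equation}
The matrices $X,Y,L,M$ are block diagonal with respect to the partition $I\cup J$. Let $\one_I$ and $\one_J$ be the indicator vectors of the two sets, and let $\one$ denote either of them.

\begin{lemma}\label{lem:lax}
We have
\begin{equation}\label{identities}
X+Y=L+M,\qquad \one\tr X=\one\tr L,\qquad \one\tr Y=\one\tr M .
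\end{equation}
Along every solution of the core system,
\begin{equation}\label{lax}
\dot X=[L,X],\qquad \dot Y=[Y,M].
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lax}.
\end{proof}

In particular, the eigenvalues of $X$ and $Y$ are constants of motion for arbitrary shockpeakons.

Let a superscript $0$ denote the value at $t=0$. Let $P_k$ be the projection onto the first $k$ coordinates, and $Q_k=\mathrm{Id}-P_k$. Put
\[
\Phi(t)=e^{tY^0}e^{tX^0},\qquad Z_k(t)=P_k+\Phi(t)Q_k,
\]
and define the principal minors
\[
\tau_k(t)=\det(\Phi_{ij})_{i,j\in I,\ i,j>k},\qquad
\sigma_k(t)=\det(\Phi_{ij})_{i,j\in J,\ i,j>k}
\]
for $0\le k\le N$, an empty determinant being~$1$. They are exponential polynomials in $t$, equal to $1$ at $t=0$, and they are the determinants of the two blocks of~$Z_k$. Let $\Lambda$ be the largest open interval containing $0$ on which none of them vanishes.

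\begin{theorem}[Solution of the core system]\label{thm:core}
For any $(a^0,b^0)\in\mathbf R^{2N}$, the maximal solution of \eqref{core} is defined on~$\Lambda$, and is given by
\begin{equation}\label{ABCD}
\begin{aligned}
A_k&=\one_I\tr e^{tX^0}Q_kZ_k^{-1}a^0,&
B_k&=\one_I\tr e^{-tY^0}P_kZ_k^{-1}\Phi\, b^0,\\
C_k&=\one_J\tr e^{tX^0}Q_kZ_k^{-1}a^0,&
D_k&=\one_J\tr e^{-tY^0}P_kZ_k^{-1}\Phi\, b^0,
\end{aligned}
\end{equation}
with $(a_k,b_k)=(A_{k-1}-A_k,\,B_k-B_{k-1})$ for $k\in I$ and $(a_k,b_k)=(C_{k-1}-C_k,\,D_k-D_{k-1})$ for $k\in J$. The functions $\tau_kA_k$, $\tau_kB_k$, $\sigma_kC_k$, $\sigma_kD_k$ are entire, and
\begin{equation}\label{Wtau}
W_k=\frac{d}{dt}\ln\frac{\tau_k}{\sigma_k}.
\end{equation}
\end{theorem}

\begin{proof}
On the maximal interval of the solution, define $F$ and $G$ by
\[
\dot F=LF,\qquad \dot G=-MG,\qquad F(0)=G(0)=\mathrm{Id}.
\]
They are invertible and block diagonal, $F$ is lower triangular, and $G$ is upper triangular. By \eqref{coreLM} and \eqref{lax},
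\[
a=Ga^0,\qquad b=Fb^0,\qquad XF=FX^0,\qquad YG=GY^0 .
\]
The first identity in \eqref{identities} gives
\[
\frac{d}{dt}(G^{-1}F)=G^{-1}(Y+X)F=Y^0(G^{-1}F)+(G^{-1}F)X^0 ,
\]
and therefore
\begin{equation}\label{factor}
G^{-1}F=\Phi .
\end{equation}
The other two identities give $\frac{d}{dt}\one\tr F=\one\tr FX^0$ and $\frac{d}{dt}\one\tr G=-\one\tr GY^0$, so that
\begin{equation}\label{rows}
\one\tr F=\one\tr e^{tX^0},\qquad \one\tr G=\one\tr e^{-tY^0}.
\end{equation}

A trailing principal minor of an upper triangular matrix times a lower triangular matrix is the product of the corresponding diagonal entries. Since $L_{ii}+M_{ii}=h_i$, it follows from \eqref{factor} that
\[
\tau_k=\exp\int_0^t\sum_{i\in I,\,i>k}h_i\,dt',\qquad
\sigma_k=\exp\int_0^t\sum_{j\in J,\,j>k}h_j\,dt' .
\]
Thus the maximal interval lies in~$\Lambda$. Also \eqref{Wtau} holds, because $W_k=\sum_{i>k}\varepsilon_ih_i$.

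By triangularity, the invertible matrix $S=GZ_k=GP_k+FQ_k$ commutes with $P_k$ and~$Q_k$. Moreover $SP_k=GP_k$, $SQ_k=FQ_k$ and $Z_k^{-1}=S^{-1}G$. Hence
\[
FQ_kZ_k^{-1}=SQ_kS^{-1}G=Q_kG,\qquad
GP_kZ_k^{-1}\Phi=SP_kS^{-1}F=P_kF .
\]
Apply these matrices to $a^0$ and $b^0$ respectively, multiply by $\one\tr$, and use~\eqref{rows}. The result is~\eqref{ABCD}. Cramer's rule in each block gives the statement about entire functions.

Finally, \eqref{ABCD} is bounded on compact subsets of~$\Lambda$. The maximal interval therefore has no endpoint in~$\Lambda$.
\end{proof}

\begin{remark}
For $K+K$ interlacing pure peakons, the conserved spectrum is that of~\cite{LS}. Indeed, in the product of jump matrices defining the polynomial $A(\lambda)$ in \cite[Section~3.1]{LS}, let $\varphi_i$ be the increment of the second component at the site $i\in I$, and put $\varphi_j=0$ for $j\in J$. The jump relations give $\varphi_i=A(\lambda)b_i+\lambda(X\varphi)_i$, and $\varphi=0$ would imply $A(\lambda)=1$. So the $I$-block of $X$ has the eigenvalues $1/\lambda_1,\dots,1/\lambda_K$. The second Lax pair shows in the same way that $1/\mu_1,\dots,1/\mu_{K-1}$ are eigenvalues of the $J$-block.
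\end{remark}

\section{The general shockpeakon solution}\label{sec:general}

The coefficients of the Riccati equations \eqref{riccati} are now known. By \eqref{hw} and \eqref{Wtau}, so is the integrating factor
\[
R_k=\exp\int_0^tw_k\,dt'=\Bigl(\frac{\tau_{k-1}\tau_k}{\sigma_{k-1}\sigma_k}\Bigr)^{\varepsilon_k/2}.
\]

\begin{theorem}[Solution formulas for shockpeakons]\label{thm:general}
Take arbitrary initial data of the form \eqref{ansatz}. The solution of \eqref{ode} is given by \eqref{inverse}, where $a_k,b_k$ are as in Theorem~\ref{thm:core} and $y_k$ is as follows.
\begin{enumerate}
\item[(a)] If $s_k(0)=0$, then $y_k=b_k/a_k$.
\item[(b)] If $s_k(0)\ne0$, choose a complex constant $\eta$ such that $g_k(\eta)\ne0$ on the time interval considered; $\eta=\sqrt{-1}$ is always allowed. Then
\begin{equation}\label{position}
y_k=\frac{\eta-b_k\Gamma_k}{1-a_k\Gamma_k},
\end{equation}
where
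\[
\Gamma_k=g_k(\eta)R_k^3\left(\frac{y_k-\eta}{g_k(\eta)\,g_k(y_k)}\bigg|_{t=0}
+\int_0^t\frac{2p_k(\eta)\,q_k(\eta)}{g_k(\eta)^2R_k^3}\,dt'\right).
\]
\end{enumerate}
In each direction of time, the solution exists until either some $\tau_k$ or $\sigma_k$ vanishes, or two neighbouring positions meet. If all $s_k(0)=0$, its maximal interval is exactly~$\Lambda$.
\end{theorem}

\begin{proof}
In case (a), \eqref{jump} gives $a_ky_k=b_k$, and then $a_k\ne0$ because $(a_k,b_k)\ne(0,0)$. The latter fact also shows that $\eta=\sqrt{-1}$ is allowed in~(b).

For (b) we drop the index $k$ and write $y=y_k(t)$. At the fixed point $\eta$, the formula for $\partial_tg$ and \eqref{hw} give
\[
\frac{d}{dt}g(\eta)=\bigl(2q'p(\eta)-w\bigr)g(\eta)-2a\,p(\eta)q(\eta).
\]
Combining this with \eqref{jump}, we see that $\Theta=g(\eta)g(y)R^3$ satisfies
\[
\frac{\dot\Theta}{\Theta}=w+2q'\bigl(p(y)+p(\eta)\bigr)-\frac{2a\,p(\eta)q(\eta)}{g(\eta)} .
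\]
Since $p$ and $q$ are affine and $2p'q(\eta)=w+2q'p(\eta)$,
\[
\dot y=2p(y)q(y)=2p(\eta)q(\eta)+(y-\eta)\Bigl(w+2q'\bigl(p(y)+p(\eta)\bigr)\Bigr).
\]
Therefore
\[
\dot y-(y-\eta)\frac{\dot\Theta}{\Theta}
=2p(\eta)q(\eta)\Bigl(1+\frac{a(y-\eta)}{g(\eta)}\Bigr)
=2p(\eta)q(\eta)\frac{g(y)}{g(\eta)},
\]
that is,
\begin{equation}\label{quadrature}
\frac{d}{dt}\,\frac{y-\eta}{g(\eta)g(y)R^3}=\frac{2p(\eta)q(\eta)}{g(\eta)^2R^3}.
\end{equation}
Integration gives $\Gamma=(y-\eta)/g(y)$. As $1-a\Gamma=g(\eta)/g(y)\ne0$, this is equivalent to~\eqref{position}.

By Theorem~\ref{thm:core}, the maximal interval of the solution lies in~$\Lambda$. Suppose that it has an endpoint $t_0\in\Lambda$, so that $a$ and $b$ are analytic at~$t_0$. Since $q_N'=0$ and $q_1(0)=0$, the equations for $y_N$ and $1/y_1$ are linear, with bounded coefficients. Hence all $y_k$ stay in a compact subset of $(0,\infty)$, have bounded derivatives, and converge as $t\to t_0$. If their limits were distinct, the solution could be continued. So two neighbours meet at~$t_0$.

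If there are no shocks, then $y_k$ and $y_{k+1}$ both solve
\begin{equation}\label{characteristic}
\dot y=2U_k(y)V_k(y).
\end{equation}
By uniqueness for this equation, they cannot meet at a time in~$\Lambda$.
\end{proof}

\begin{remark}
On an interval where $a_k\ne0$, we may let $\eta\to\infty$ in \eqref{quadrature} and obtain
\begin{equation}\label{quadinf}
\frac{d}{dt}\,\frac{1}{a_k\,g_k(y_k)R_k^3}=-\frac{2p_k'q_k'}{a_k^2R_k^3}.
\end{equation}
If no site of the other component lies to the right of $x_k$, then $q_k'=0$ and this quadrature is trivial. If none lies to the left, then $q_k(0)=0$ and \eqref{quadrature} with $\eta=0$ is trivial, provided that $b_k\ne0$. This accounts for the elementary form of the $1+1$ solution in \cite[Section~6]{LS}.
\end{remark}

\section{A non-elementary $2+2$ shockpeakon solution}\label{sec:example}

\begin{theorem}\label{thm:elliptic}
Let $I=\{1,3\}$ and $J=\{2,4\}$, and take the initial data
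\[
a^0=(1,7,1,1),\qquad b^0=(\tfrac18,1,1,9),\qquad y^0=(\tfrac18,\tfrac17,2,9).
\]
(All $m_k$ are positive, $s_3=m_3/3$, and there are no other shocks.) Then $x_3(t)$ is not an elementary function of~$t$.
\end{theorem}

\begin{proof}
Initially $T_{12}=\frac74$, $T_{14}=\frac14$ and $T_{23}=T_{34}=2$, so the blocks of $X^0$ and $Y^0$ are
\[
X_I=\begin{pmatrix}2&\frac14\\4&2\end{pmatrix},\quad
Y_I=\begin{pmatrix}0&\frac74\\0&2\end{pmatrix},\quad
X_J=\begin{pmatrix}2&0\\2&0\end{pmatrix},\quad
Y_J=\begin{pmatrix}\frac74&\frac{15}4\\[2pt] \frac14&\frac94\end{pmatrix}.
\]
Since $(X_I-2)^2=(Y_J-2)^2=\mathrm{Id}$, we get $\tau_3=1$ and
\[
\tau_2=\Phi_{33}=e^{4t}\cosh t,\qquad
\sigma_2=\sigma_3=\Phi_{44}=e^{2t}\bigl(\cosh t+\tfrac14\sinh t\bigr).
\]
By \eqref{coreLM}, $\dot a_3=-W_2a_3$ and $\dot a_4=W_3a_4$. Hence \eqref{Wtau} gives $a_3=\sigma_2/\tau_2$ and $a_4=1/\sigma_2$, while $R_3^2=\tau_2/\sigma_2^2$. As $p_3'=a_3/2$ and $q_3'=a_4$, the right-hand side of \eqref{quadinf} is $-\sigma_2/\sqrt{\tau_2}$. Therefore
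\[
\frac{1}{a_3(a_3y_3-b_3)R_3^3}=\frac32-\frac12\sqrt{\cosh t}-\int_0^t\sqrt{\cosh t'}\,dt' .
\]
With $\zeta=e^{2t'}$, the last term is the elliptic integral $2^{-3/2}\int\zeta^{-5/4}(1+\zeta)^{1/2}\,d\zeta$. By Chebyshev's theorem (see~\cite{Ritt}), $\int\zeta^{r}(1+\zeta)^{r'}d\zeta$ with rational $r,r'$ is elementary only if one of $r$, $r'$, $r+r'$ is an integer. That is not the case here. Since $a_3$, $b_3$ and $R_3$ are elementary, $y_3$ is not.
\end{proof}

\section{Shock formation in mixed peakon--antipeakon solutions}\label{sec:formation}

A shock in $u$ at $x_k$ is \emph{compressive} if the characteristic speed $uv$ is larger on its left than on its right, that is, if $s_k\,v(x_k)>0$. The next theorem, which also holds with $u$ and $v$ exchanged, extends the example in \cite[Section~8]{LS} to all configurations.

\begin{theorem}\label{thm:formation}
Consider a solution without shocks for which $t_0=\sup\Lambda$ is finite. Let $i<i'$ be consecutive elements of~$I$. Suppose that $\tau_i=\dots=\tau_{i'-1}$ has a simple zero at $t_0$, and that all the other minors $\tau_k,\sigma_k$ are nonzero there. Then, as $t\to t_0^-$:
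\begin{enumerate}
\item[(a)] The positions $x_i,\dots,x_{i'}$ tend to a common finite limit $\hat x$. The remaining positions have distinct finite limits different from $\hat x$, and the remaining amplitudes have finite nonzero limits.
\item[(b)] The amplitudes $m_j$ with $i<j<i'$ tend to zero.
\item[(c)] The pair $(u,v)$ converges in $L^1$ to a non-overlapping shockpeakon configuration, in which $u$ has a nonzero compressive shock at~$\hat x$.
\end{enumerate}
Hence Theorem~\ref{thm:general} continues the solution beyond~$t_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:core}, all $V_k$, and all $U_k$ with $k\notin[i,i')$, have coefficients analytic at~$t_0$. For $i\le k<i'$ the functions $U_k$ coincide, say $U_k=U=Ay+B$, and $A$ has at most a simple pole.

The equations $\dot y_N=2B_ND_N$ and $\frac{d}{dt}(1/y_1)=-2A_0C_0$ confine all $y_k$ to a compact subset of $(0,\infty)$. Since $U(y_i)=U_{i-1}(y_i)$ and $U(y_{i'})=U_{i'}(y_{i'})$, the affine function $U$ is bounded on $[y_i,y_{i'}]$. So all velocities are bounded, and all positions converge.

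For $k\notin[i,i')$, the coefficients of \eqref{characteristic} are analytic at $t_0$, so the endpoints of gap $k$ have different limits. For a site $k\notin[i,i']$, the linear system for $(a_k,b_k)$ has bounded coefficients, so this pair has a finite nonzero limit.

For $i\le k<i'$, formula \eqref{Wtau} gives
\begin{equation}\label{pole}
W_k=2\bigl(AV_k(y)-C_kU(y)\bigr)=\frac{1}{t-t_0}+O(1).
\end{equation}
Taking $k=i$ and $y=y_i$, we see that $A$ is unbounded. Thus $A=\nu/(t-t_0)+O(1)$ with $\nu\ne0$, and $V_i(y_i)\to1/(2\nu)$.

Let $\ell=y_{i'}-y_i$. The velocity $2U_kV_k$ is continuous across the sites, and its $y$-derivative in the gaps between $y_i$ and $y_{i'}$ is $W_k+4C_kU$. By \eqref{pole},
\[
\dot\ell/\ell=\frac1{t-t_0}+O(1),
\]
so $\ell/(t_0-t)$ has a limit $c\in(0,\infty)$. This proves~(a).

For $i<j<i'$ we have $j\in J$, and \eqref{ode} gives
\[
\frac{\dot m_j}{m_j}=\tfrac12(W_{j-1}+W_j)-uv_x=\frac1{t-t_0}+O(1).
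\]
This proves~(b).

The functions $u$ and $v$ are uniformly bounded, have uniformly decaying exponential tails, and converge away from $\hat x$. Thus they converge in~$L^1$. By (b), the limit of $v$ is smooth at $\hat x$, where its value is $e^{-\hat x}/(2\nu)$. Finally,
\[
U(y_{i'})-U(y_i)=A\ell\to-\nu c .
\]
The limit of $u$ therefore has a shock of strength $s=\frac12\nu c\,e^{-\hat x}$ at $\hat x$, and $s\,v(\hat x)=\frac14c\,e^{-2\hat x}>0$.
\end{proof}

\section{Dynamics of $K+K$ interlacing shockpeakon solutions}\label{sec:threshold}

In this section $N=2K$, and $I$ and $J$ consist of the odd and the even indices, respectively.

\subsection{Preparations}

Fix a solution without shocks, with positions $x_k^*(t)$ and positive amplitudes $m_k^*(t)$. Let
\[
0<\lambda_1<\dots<\lambda_K,\qquad 0<\mu_1<\dots<\mu_{K-1}
\]
be its eigenvalues in the sense of~\cite{LS}, and define
\[
\omega_{N-2j+1}=1/\lambda_j,\qquad \omega_{N-2j}=1/\mu_j,\qquad \omega_0=0,\qquad \omega_N=\omega_{N-2}.
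\]
Then
\begin{equation}\label{order}
\omega_k<\omega_{k+2}\qquad(0\le k\le N-3).
\end{equation}
Write $f\simeq\tilde f$ if $f/\tilde f=c+O(e^{-\delta t})$ as $t\to+\infty$, for some $c,\delta>0$.

We use the following facts from \cite[Corollary~4.2, Theorems~9.3 and~9.8]{LS}, and from Section~5 of that paper when $K=1$. The solution is global, so that $x_1^*<\dots<x_N^*$ at all times, and
\begin{equation}\label{rates}
a_k=m_k^*e^{-x_k^*}\simeq e^{-\omega_{k-1}t},\qquad b_k=m_k^*e^{x_k^*}\simeq e^{\omega_kt}.
\end{equation}
(The errors are exponentially small because $a_k$ and $b_k$ are quotients of finite sums of real exponentials.) In particular
\[
y_k^*=e^{2x_k^*}\simeq e^{(\omega_k+\omega_{k-1})t},\qquad m_k^*\simeq e^{(\omega_k-\omega_{k-1})t/2}.
\]

Now add shocks without changing the core variables. For $\theta_k\in[0,1)$, take at $t=0$
\begin{equation}\label{data}
x_k=x_k^*+\artanh\theta_k,\qquad m_k=\frac{m_k^*}{\sqrt{1-\theta_k^2}},\qquad s_k=\theta_km_k,
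\end{equation}
and assume that $x_1<\dots<x_N$. Every interlacing configuration with $0\le s_k<m_k$ for which the numbers $x_k-\artanh(s_k/m_k)$ are increasing has this form.

The functions $a_k(t)$ and $b_k(t)$ do not depend on~$\theta$. Neither do
\[
\alpha_k=2p_k'q_k'\,y_k^*,\qquad \beta_k=\frac{2p_k(0)q_k(0)}{y_k^*},\qquad
E_k=\exp\int_0^t(\alpha_k-\beta_k)\,dt',
\]
all of which are determined by Theorem~\ref{thm:core}. Define the \emph{critical strengths}
\begin{equation}\label{critical}
\theta_k^c=\Bigl(1+2\int_0^\infty\alpha_kE_k\,dt\Bigr)^{-1}\quad(k\ne N-1),\qquad \theta^c_{N-1}=0,
\end{equation}
where $1/\infty=0$. Since $\alpha_N=0$, we have $\theta_N^c=1$.

\begin{lemma}\label{lem:limits}
For $k\le N-1$, we have $\alpha_k\to\omega_k/2$ and $\beta_k\to\omega_{k-1}/2$ exponentially fast, so that $E_k\simeq e^{(\omega_k-\omega_{k-1})t/2}$. Moreover, $E_N\simeq e^{-(\omega_N+\omega_{N-1}/2)t}$.
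\end{lemma}

\begin{proof}
Put $b_0=0$, and let $k\le N-1$. By \eqref{order} and \eqref{rates}, each of the sums
\[
2p_k',\qquad 2p_k(0),\qquad q_k',\qquad q_k(0)
\]
equals its leading term, which is $a_k$, $b_k$, $a_{k+1}$, $b_{k-1}$ respectively, times $1+O(e^{-\delta t})$. By \eqref{rates}, $b_ka_{k+1}$ tends exponentially fast to a limit $\kappa_k$, and we put $\kappa_0=0$. Thus $\alpha_k\to\kappa_k$ and $\beta_k\to\kappa_{k-1}$ exponentially fast. Also $w_k\to\kappa_{k-1}-\kappa_k$ and $h_k\to2(\kappa_{k-1}+\kappa_k)$. Now \eqref{core} gives $\dot b_k/b_k\to2\kappa_k$, so $2\kappa_k=\omega_k$ by~\eqref{rates}.

For $k=N$ we have $q_N'=0$ and $2p_N'=a_N$, and \eqref{core} becomes
\[
\dot b_N/b_N=\beta_N-a_Nq_N(0).
\]
Here $a_Nq_N(0)\to\kappa_{N-1}=\omega_{N-1}/2$ exponentially fast. Integrating and using \eqref{rates} gives the last claim.
\end{proof}

\subsection{Global existence and asymptotics}

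\begin{theorem}[Sharp thresholds]\label{thm:threshold}
The solution with the initial data \eqref{data} exists for all $t\ge0$ if and only if
\[
\theta_k\le\theta_k^c\qquad\text{for every $k$}.
\]
Otherwise a site of $u$ collides with a site of $v$ after finite time. For $k\le N-2$, the threshold $\theta_k^c$ is positive if and only if $\omega_k<\omega_{k-1}$, that is, if and only if $m_k^*(t)\to0$ as $t\to+\infty$.

In a global solution, the sites behave as follows as $t\to+\infty$.
\begin{enumerate}
\item[(a)] If $\theta_k=0$, then $x_k=x_k^*$, $m_k=m_k^*$ and $s_k=0$ for all~$t$.
\item[(b)] If $0<\theta_k<\theta_k^c$, then $x_k-x_k^*\to0$, $m_k/m_k^*\to1$, and
\[
\frac{s_k}{m_k}\simeq\begin{cases}e^{-(\omega_{k-1}-\omega_k)t/2},&k\le N-2,\\ e^{-(\omega_N+\omega_{N-1}/2)t},&k=N.\end{cases}
\]
\item[(c)] If $0<\theta_k=\theta_k^c$, then
\[
\frac{s_k}{m_k}\to\frac{\omega_{k-1}-\omega_k}{\omega_{k-1}+\omega_k},\qquad
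x_k-x_k^*\to\frac12\ln\frac{\omega_{k-1}}{\omega_k}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limits}, the integral in \eqref{critical} converges for $k\le N-2$ exactly when $\omega_k<\omega_{k-1}$. This proves the statement about positivity.

\emph{Step 1: the individual Riccati equations.}
Both $y_k$ and $y_k^*$ solve \eqref{riccati}. Hence the quotient $\rho_k=y_k/y_k^*=(m_k+s_k)/(m_k-s_k)$ satisfies
\[
\dot\rho_k=(\rho_k-1)(\alpha_k\rho_k-\beta_k).
\]
If $\theta_k=0$, then $\rho_k\equiv1$, which is~(a). If $\theta_k>0$, then $\rho_k>1$ as long as it exists, and $z_k=1/(\rho_k-1)$ satisfies $\dot z_k=-\alpha_k-(\alpha_k-\beta_k)z_k$. Thus
\begin{equation}\label{z}
E_k(t)z_k(t)=\frac{1-\theta_k}{2\theta_k}-\int_0^t\alpha_kE_k\,dt' .
\end{equation}
So $\rho_k$ is finite for all $t\ge0$ exactly when the right-hand side stays positive. For $k\ne N-1$ this is the condition $\theta_k\le\theta_k^c$.

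If $0<\theta_k<\theta_k^c$, then $z_k\simeq1/E_k\to\infty$. If $0<\theta_k=\theta_k^c$, then $k\le N-2$ and
\[
z_k(t)=\frac1{E_k(t)}\int_t^\infty\alpha_kE_k\,dt'\to\frac{\omega_k}{\omega_{k-1}-\omega_k}.
\]
Since $s_k/m_k=1/(1+2z_k)$, $x_k-x_k^*=\frac12\ln\rho_k$ and $m_k^2-s_k^2=(m_k^*)^2$, this proves (b) and~(c). In all three cases $\rho_k$ is bounded on $[0,\infty)$.

\emph{Step 2: necessity.}
Suppose that the solution exists for all $t\ge0$. By Step~1 we only need to exclude $\theta_{N-1}>0$. In that case \eqref{z} gives $\rho_{N-1}-1\ge cE_{N-1}$, whence
\begin{equation}\label{lower}
y_{N-1}-y_{N-1}^*\ge c'\,e^{(3\omega_{N-1}+\omega_{N-2})t/2}
\end{equation}
with $c,c'>0$. On the other hand, $U_{N-1}=B_{N-1}>0$ is independent of $y$, and $g_N(y_N)\ge0$. Hence
\[
\dot y_N\le2B_{N-1}V_{N-1}(y_N),\qquad \dot y_{N-1}^*=2B_{N-1}V_{N-1}(y_{N-1}^*).
\]
The positive difference $d=y_N-y_{N-1}^*$ therefore satisfies $\dot d\le2B_{N-1}a_N\,d$. By the proof of Lemma~\ref{lem:limits}, $2B_{N-1}a_N\to\omega_{N-1}$ exponentially fast, so $d=O(e^{\omega_{N-1}t})$. Comparison with \eqref{lower} gives $y_{N-1}>y_N$ for large $t$, a contradiction.

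Since $\Lambda=\mathbf R$, Theorem~\ref{thm:general} shows that a solution with finite lifespan ends with a collision of two neighbours. These belong to different components.

\emph{Step 3: sufficiency.}
Suppose that $\theta_k\le\theta_k^c$ for all~$k$. By Step~1, each equation \eqref{riccati} has a solution $y_k\ge y_k^*$ on $[0,\infty)$, with $\rho_k$ bounded. It remains to verify the ordering, and for this it suffices to prove that
\begin{equation}\label{barrier}
y_k(t)<y_{k+1}^*(t)\qquad(t\ge0,\ 1\le k\le N-1).
\end{equation}
For $k=N-1$ this holds because $y_{N-1}=y_{N-1}^*$.

Let $k\le N-2$. Since $g_k(y_k)\ge0$ and $q_k(y_k)>0$,
\[
\dot y_k=2U_k(y_k)V_k(y_k)+g_k(y_k)q_k(y_k)\ge2U_k(y_k)V_k(y_k).
\]
Thus $y_k$ is a supersolution of \eqref{characteristic}, while $y_{k+1}^*$ is a solution. If \eqref{barrier} failed at one time, it would fail at all later times. Then we would have
\[
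\rho_k\ge y_{k+1}^*/y_k^*\simeq e^{(\omega_{k+1}-\omega_{k-1})t}\to\infty
\]
by \eqref{order}, contradicting the boundedness of~$\rho_k$.
\end{proof}

\begin{remark}
For $K=2$ the theorem says the following. Any positive shock at site $1$ or site $3$ leads to a collision, however small it is. A shock at site $4$ never does so by itself. Site $2$ tolerates a shock exactly when $\mu_1>\lambda_2$, and its critical shock has the limiting relative strength $(\mu_1-\lambda_2)/(\mu_1+\lambda_2)$.
\end{remark}

\section{Concluding remarks}

The Lax equations \eqref{lax} involve only the exponential tails of the shockpeakons. They do not involve the positions at which the tails are joined. Once the tails are known, each shock moves independently of the others according to a Riccati equation. This is why \eqref{ode} can be integrated, and also why the solution leaves the class of elementary functions.

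We have not given a meaning to overlapping configurations, so a collision between a shock and a surviving site of the other component is not continued here. Theorem~\ref{thm:formation} does not cover multiple or simultaneous zeros of the minors. Theorem~\ref{thm:threshold} is restricted to data of the form~\eqref{data}; the asymptotics in~\cite{SL} should be the natural input for a non-interlacing version.

\appendix
\section{Algebraic verifications}

\subsection{Derivation of the core system}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By symmetry we may take $k\in I$. We drop the index and use the notation of~\eqref{ode}. The equation $\dot x=uv$ is equivalent to \eqref{riccati}, because $p(y)=e^xu$ and $q(y)=e^xv$. Furthermore,
\[
p'e^x=\tfrac12(u+u_x),\qquad p(0)e^{-x}=\tfrac12(u-u_x),
\]
and likewise for $q$ and~$v$. Hence $w=u_xv-uv_x$ and $h=2(mv-sv_x)$. From \eqref{ode} we get
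\begin{align*}
e^x\dot a&=\dot m+\dot s-(m+s)uv\\
&=m(uv_x-2u_xv-uv)+s(2uv_x-u_xv+u_xv_x)\\
&=-(m+s)(u_xv-uv_x)-(mv-sv_x)(u+u_x),\\[4pt]
e^{-x}\dot b&=\dot m-\dot s+(m-s)uv\\
&=m(uv_x-2u_xv+uv)+s(u_xv-2uv_x+u_xv_x)\\
&=-(m-s)(u_xv-uv_x)+(mv-sv_x)(u-u_x).
\end{align*}
These are the equations~\eqref{core}. The converse follows because \eqref{aby} is a diffeomorphism.
\end{proof}

\subsection{Verification of the Lax equations}\label{app:lax}

\begin{proof}[Proof of Lemma~\ref{lem:lax}]
The entry $(i,k)$ of $X+Y=T(H+H\tr)$ is $h_i$ if $i\sim k$, and zero otherwise. The same is true of $L+M$, by~\eqref{hw}.

The $i$th column sum of $X$ is $\sum_{j>i,\,j\not\sim i}h_j$. That of $L$ is
\[
-\varepsilon_iW_i+\sum_{k>i,\,k\sim i}h_k ,
\]
which is the same number, since $W_i=\sum_{k>i}\varepsilon_kh_k$. Both matrices are block diagonal, so $\one\tr X=\one\tr L$. The identity $\one\tr Y=\one\tr M$ follows by subtraction.

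Next we show that
\begin{equation}\label{HL}
HL=M\tr H .
\end{equation}
On both sides, the entry $(j,i)$ vanishes unless $i<j$ and $i\not\sim j$. In that case the two entries are
\[
-\varepsilon_iW_i+\sum_{i<k<j,\ k\sim i}h_k
\qquad\text{and}\qquad
\varepsilon_jW_{j-1}+\sum_{i<k<j,\ k\sim j}h_k .
\]
They agree, because $\varepsilon_j=-\varepsilon_i$ and $W_i-W_{j-1}=\sum_{i<k<j}\varepsilon_kh_k$.

Finally we show that
\begin{equation}\label{Tdot}
\dot T=LT-TM\tr=TL\tr-MT .
\end{equation}
The entry $(i,j)$ of $(L+M)T$ is $h_ih_j$ if $i\not\sim j$, and zero otherwise. This matrix is therefore symmetric, which gives the second equality and shows that $LT-TM\tr$ is symmetric. Its entries with $i\sim j$ vanish. For $i<j$ and $i\not\sim j$, triangularity and \eqref{coreLM} give
\[
(LT-TM\tr)_{ij}=2(Lb)_i\,a_j-2b_i\,(Ma)_j=\dot T_{ij}.
\]
This proves \eqref{Tdot}. Using \eqref{HL} and its transpose, we conclude that
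\[
\dot X=(LT-TM\tr)H=LX-XL,\qquad
\dot Y=(TL\tr-MT)H\tr=YM-MY.\qedhere
\]
\end{proof}

\end{document}
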